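\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Second eigenvalue on the CR sphere]{Two spheres do not maximize the second sub-Laplacian eigenvalue on the CR sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the CR sphere of any dimension $2n+1 \geq 3$, we construct a contact form whose second positive sub-Laplacian eigenvalue exceeds that of two disjoint round spheres of the same total volume. Thus the theorem of Nadirashvili, Petrides and Kim for the conformal sphere is false in CR geometry. We also show by a folding argument that two spheres are optimal to within a factor of $1+O(n^{-2})$.
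\end{abstract}

\maketitle

\section{\bf Introduction and results}

How large can the first positive eigenvalue of a sphere be made by a conformal change of metric that preserves volume? No larger than it is for the round metric, as Hersch \cite{H70} proved in two dimensions and El Soufi and Ilias \cite{EI86} in general. Aribi and El Soufi \cite{AE17} obtained the same answer for the sub-Laplacian on the CR sphere, where it is the contact form that varies.

How large can the second positive eigenvalue be made? On the conformal sphere, the supremum is approached by metrics that degenerate to two round spheres of equal size. Nadirashvili \cite{N02} proved this for the $2$-sphere. Girouard, Nadirashvili and Polterovich \cite{GNP09} conjectured it in higher dimensions, and their conjecture was established by Petrides \cite{P14} in odd dimensions and by Kim \cite{K22} in all dimensions. For the CR sphere, the question seems to have remained unanswered.

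\subsection{Two spheres are never optimal}
We will show that at the second eigenvalue the two geometries behave differently.

Let $\Sp$ be the unit sphere in $\C^{n+1}$, $n \geq 1$, with surface measure $d\sigma$ and standard contact form $\theta_0$. A tangent vector at $\zeta$ is \emph{horizontal} if it is orthogonal to the complex line through $\zeta$. Write $\nabla u$ for the horizontal part of the gradient. Every contact form compatible with the CR structure equals $f^2\theta_0$ for some positive function $f$. Up to normalizing constants, its energy, mass and volume are
\[
E_f(u) = \int_\Sp f^{2n} |\nabla u|^2 \, d\sigma , \qquad M_f(u) = \int_\Sp f^{2n+2} u^2 \, d\sigma , \qquad \Vol(f) = M_f(1) .
\]
The eigenvalues of its sub-Laplacian are the minimax values of $E_f/M_f$, denoted
\[
0 = \lambda_0(f) < \lambda_1(f) \leq \lambda_2(f) \leq \cdots .
\]
Define the scale invariant suprema
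\[
\Lambda_k = \sup_f \, \lambda_k(f)^{n+1} \Vol(f) .
\]
The supremum may be taken over smooth or over continuous positive $f$, because the minimax values depend continuously on $f$ in the uniform norm.

The theorem of Aribi and El Soufi says that
\[
\Lambda_1 = (2n)^{n+1} |\Sp| .
\]
A disjoint union of $k$ equal round spheres gives the value $k\Lambda_1$, and so the CR version of the Girouard--Nadirashvili--Polterovich conjecture would read $\Lambda_2 = 2\Lambda_1$.

\begin{thmx}[Two CR spheres do not maximize the second eigenvalue] \label{th:lower}
For every $n \geq 1$,
\[
\Lambda_2 > 2 \Lambda_1 .
\]
More generally, $\Lambda_k > k\Lambda_1$ for every $k \geq 2$.
\end{thmx}

The cause is a twist in the CR inversion. A conformal inversion fixes each point of its sphere, and so the first eigenfunctions of a round sphere can be reflected across a neck at no cost. The CR inversion preserves its sphere but rotates the points on it, through a variable angle. The eigenfunctions of two spheres joined by such an inversion cannot be matched across the neck. We show that the energy needed to repair the mismatch outweighs everything that was lost in opening the neck.

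\subsection{Two spheres are nearly optimal}
The same twist obstructs the folding method by which the conformal results were proved. One can still fold after correcting the trial functions by a phase factor, and in high dimensions the correction is cheap.

\begin{thmx}[Upper bound on the second eigenvalue] \label{th:upper}
For every $n \geq 1$,
\[
\Lambda_2 \leq \Big( 2 + \frac{11}{n+1} \Big) \Lambda_1 .
\]
\end{thmx}

Hence at given volume, the supremum of $\lambda_2$ exceeds the value for two spheres by a factor that is greater than $1$ and at most $1+O(n^{-2})$. We do not determine the supremum exactly.

\subsubsection*{Remarks on the literature}
Finiteness of $\Lambda_k$ follows from the Korevaar-type bounds of Hassannezhad and Kokarev \cite{HK16}. We know of no earlier bound on $\Lambda_2$ with an asymptotically sharp constant. The non-strict inequality $\Lambda_k \geq k\Lambda_1$ comes from the gluing argument of Colbois and El Soufi \cite{CE03}, whose CR version is given in the appendix. On the $2$-sphere, $k$ equal spheres are optimal for every $k$, by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP21}.

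For Theorem~\ref{th:upper}, the idea of folding is Nadirashvili's \cite{N02}. We index the trial functions by two centers, as Bucur and Henrot \cite{BH19} did for the Neumann problem. The topological input is the observation of Girouard, Nadirashvili and Polterovich \cite{GNP09} that reflecting a fixed vector in a variable hyperplane gives a map of degree $\pm 2$ on an odd-dimensional sphere.

For Theorem~\ref{th:lower}, the closest construction known to us is in the preprint \cite{A26}, where three slightly elongated Euclidean balls are joined along flat sections in order to beat three disjoint balls for the Neumann problem. We too glue along a bisector and then deform slightly. The new ingredient is the inequality in Section~\ref{sec:neck}, which produces a gain from only two pieces and a single neck.

\subsection{Future directions}
Theorem~\ref{th:lower} shows that a maximizing sequence cannot split into two round spheres, which suggests that $\Lambda_2$ is attained. It remains to prove this, and to identify the maximizer. One can also ask the same questions on the quaternionic and octonionic spheres, whose inversions have a similar twist.

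\section{\bf Automorphisms, caps and the Cayley transform} \label{sec:prelim}

\subsection*{The round sub-Laplacian}
Two standard facts will be used. First, for $f \equiv 1$ the spherical harmonics of bidegree $(j,k)$ are eigenfunctions with eigenvalue $4jk+2n(j+k)$; see Folland \cite{F72}. Thus the real linear functions have eigenvalue $2n$, and
\begin{equation} \label{eq:gap}
\int_\Sp |\nabla v|^2 \, d\sigma \geq 4n \int_\Sp v^2 \, d\sigma
\end{equation}
whenever $v$ is orthogonal to the constant and linear functions. Second, the space of functions with $u$ and $\nabla u$ in $L^2(\Sp)$ imbeds continuously into $L^{2+2/n}$ and compactly into $L^2$; see Folland and Stein \cite{FS74} and Jerison and Lee \cite{JL87}.

\subsection*{Automorphisms}
Let $\B$ be the open unit ball in $\C^{n+1}$, and let $\langle \cdot,\cdot \rangle$ be the Hermitian product. Given $p \in \Sp$, use coordinates $\zeta = (\zeta_0,\zeta')$, where $\zeta_0 = \langle \zeta,p \rangle$ and $\zeta' = \zeta - \zeta_0 p$. For $a = \varrho p \in \B$, the automorphism
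\[
\Phi_a(\zeta) = \bigg( \frac{\zeta_0-\varrho}{1-\varrho\zeta_0} , \frac{\sqrt{1-\varrho^2} \, \zeta'}{1-\varrho\zeta_0} \bigg)
\]
sends $a$ to $0$. Every other automorphism that does so equals $U\Phi_a$ for some unitary $U$; see Rudin \cite[Chapter 2]{R80}. If $a \to a_\infty \in \Sp$, then $\Phi_a(\zeta) \to -a_\infty$ for each $\zeta \neq a_\infty$.

On $\Sp$, an automorphism $\phi$ multiplies the lengths of horizontal vectors by a positive function $m$, and multiplies $d\sigma$ by $m^{2n+2}$. For $\Phi_a$ this factor is $\sqrt{1-\varrho^2}/|1-\varrho\zeta_0|$. Consequently the energy and mass are unchanged on replacing $(f,u)$ by $(m \cdot f \circ \phi, \, u \circ \phi)$, and $\int |\nabla u|^{2n+2} \, d\sigma$ is unchanged on replacing $u$ by $u \circ \phi$.

\subsection*{The Cayley transform}
The coordinates
\[
z = \frac{\zeta'}{1+\zeta_0} , \qquad w = \frac{1-\zeta_0}{1+\zeta_0}
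\]
identify $\Sp \setminus \{-p\}$ with the Heisenberg group
\[
\Hn = \{ (z,w) \in \C^n \times \C : \Re w = |z|^2 \} .
\]
Horizontal vectors on $\Hn$ satisfy $dw = 2\langle dz,z \rangle$, and we give them length $|dz|$. Their length on the sphere is $2|dz|/|1+w|$, and $d\sigma$ is a constant multiple of $|1+w|^{-2n-2} \, dz \, d(\Im w)$. Hence the Dirichlet integrand of the Heisenberg group is a constant multiple of
\begin{equation} \label{eq:flat}
|1+w|^{2n} \, \nabla u \cdot \nabla v \, d\sigma .
\end{equation}

\subsection*{Caps and their inversions}
For $0 < \delta \leq 1$, let
\[
B = \{ |w| < \delta \} , \qquad D = \Sp \setminus B , \qquad \iota(z,w) = \Big( \frac{\delta z}{w} , \frac{\delta^2}{w} \Big) .
\]
The involution $\iota$ interchanges the cap $B$ with the interior of $D$. In the $\zeta$-coordinates, it equals $\Phi_{\varrho p}$ followed by $\zeta_0 \mapsto -\zeta_0$, where
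\[
\varrho = \frac{1-\delta^2}{1+\delta^2} .
\]
Its length factor is $m = \delta|1+w|/|w+\delta^2|$. Since $\Re w \geq 0$ and
\[
|w+\delta^2|^2 - \delta^2|1+w|^2 = (1-\delta^2)(|w|^2-\delta^2) ,
\]
we have
\begin{equation} \label{eq:m}
m = 1 \quad \text{on } \partial B , \qquad m \leq \min \big\{ 1, \ \delta(1+|w|^{-1}) \big\} \quad \text{on } D .
\end{equation}

On $\partial B$ the inversion sends $w$ to $\overline{w}$, and it multiplies $\zeta' = 2z/(1+w)$ by the unimodular number $\delta(1+w)/\big(w(1+\overline{w})\big)$. Because $1-\zeta_0^2 = 4w/(1+w)^2$, this says
\begin{equation} \label{eq:twist}
\iota(\zeta) = \big( \overline{\zeta_0} , e^{-2i\vartheta} \zeta' \big) \quad \text{on } \partial B , \qquad \text{where } \vartheta = \tfrac12 \arg(1-\zeta_0^2) .
\end{equation}

\section{\bf The energy of a twisted neck} \label{sec:neck}

In this section we work on the Heisenberg group, so that $\nabla$ is the Heisenberg gradient and integrals are taken with respect to Haar measure.

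\begin{proposition}[Neck inequality] \label{pr:neck}
For each $n \geq 1$ there are constants
\[
\gamma > \frac{1}{n+1} \qquad \text{and} \qquad 0 < \eta \leq \frac13
\]
with the following property. Let $\ell = \Re \langle z,\xi \rangle$ with $\xi \in \C^n$, let $x \in \R$, and let $v$ be a real Lipschitz function with compact support. If $u = x+\ell+v$ satisfies $u \circ \iota = \pm u$ on $\partial B$, then
\begin{equation} \label{eq:neck}
(1-\eta) \int_{\Hn \setminus B} |\nabla v|^2 - 2 \int_B \nabla \ell \cdot \nabla v \geq \gamma \int_B |\nabla \ell|^2 .
\end{equation}
\end{proposition}

For inversion in a Euclidean sphere no such inequality can hold with $\gamma>0$, because there $v=0$ is admissible.

\begin{proof}
\emph{Step 1 --- Reductions.} By scaling we may take $\delta=1$ and $|\xi|=1$, the case $\xi=0$ being trivial. The map $z \mapsto -z$ commutes with $\iota$, and replacing $v$ by its odd part does not increase the left side of \eqref{eq:neck}. Thus we may take $x=0$.

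Write $w = re^{i\alpha}$ and $c = \cos\alpha$, so that $z = \sqrt{rc} \, \omega$ with $|\omega|=1$. Normalize Haar measure to be $r^n \, dr \, dA$, where
\[
dA = c^{n-1} \, d\alpha \, d\omega , \qquad |\alpha| \leq \pi/2 ,
\]
and $d\omega$ is the uniform probability measure. Let $I_k = \int_{-\pi/2}^{\pi/2} c^k \, d\alpha$. The recursion $(k+2)I_{k+2} = (k+1)I_k$ gives
\begin{equation} \label{eq:wallis}
|B| = \frac{I_{n-1}}{n+1} = \frac{I_{n+1}}{n} , \qquad \int_{-\pi/2}^{\pi/2} c^n \cos 2\alpha \, d\alpha = \frac{n}{n+2} I_n > 0 .
\end{equation}

The relation $dw = 2\langle dz,z \rangle$ shows that $\nabla r = 2e^{i\alpha}z$. The real coordinates of $z$ are annihilated by the sub-Laplacian. So is $r^{-n}$ away from the origin, since on functions of $w=s+it$ the sub-Laplacian acts as $4s(\partial_s^2+\partial_t^2)+4n\partial_s$. Therefore
\[
|\nabla v|^2 = |\nabla v + n v \nabla \log r|^2 - n \operatorname{div} (v^2 \nabla \log r) ,
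\]
and the divergence theorem yields
\begin{equation} \label{eq:trace}
\int_{\Hn \setminus B} |\nabla v|^2 \geq 4n \int_{\partial B} c \, v^2 \, dA , \qquad
\int_B \nabla \ell \cdot \nabla v = 2 \int_{\partial B} v \Re \langle e^{i\alpha}z , \xi \rangle \, dA .
\end{equation}
Call the integrals on the left $K$ and $X$. By \eqref{eq:trace} we have $X^2 \leq CK$, and hence $K-4X \geq -4C$. Since
\[
(1-\eta)K-2X = (1-2\eta)(K-2X) + \eta(K-4X) ,
\]
it suffices to prove \eqref{eq:neck} with $\eta=0$ and some $\gamma>1/(n+1)$.

Unitary maps in $z$ commute with $\iota$. By rotating $\xi$ to each of the $2n$ real coordinate vectors, we obtain $2n$ copies of $v$, which we assemble into a $\C^n$-valued function $\mathbf{v}$. It satisfies
\begin{equation} \label{eq:bc}
(z+\mathbf{v}) \circ \iota = \pm (z+\mathbf{v}) \qquad \text{on } \partial B ,
\end{equation}
where $\iota(z,\alpha) = (e^{-i\alpha}z,-\alpha)$. With sums over the real components understood, let
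\[
J = \int_{\Hn \setminus B} |\nabla \mathbf{v}|^2 - 2 \int_B \nabla z \cdot \nabla \mathbf{v} = 2n(K-2X) .
\]
In view of \eqref{eq:wallis}, we must bound $J$ below by a constant that is greater than
\begin{equation} \label{eq:target}
\frac{2n|B|}{n+1} = \frac{2}{n+1} I_{n+1} .
\end{equation}

\smallskip \emph{Step 2 --- The case $n \geq 3$.} Apply \eqref{eq:trace} and complete the square, recalling that $|z|^2=c$ on $\partial B$:
\[
J \geq \int_{\partial B} \big( 4nc|\mathbf{v}|^2 - 4 \Re \langle \mathbf{v} , e^{i\alpha}z \rangle \big) \, dA
= \int_{\partial B} 4nc \, |z+\mathbf{v}-g|^2 \, dA - \frac{I_{n-1}}{n} ,
\]
where $g = \big( 1+e^{i\alpha}/(2nc) \big) z$. The inversion preserves the measure $c \, dA$. Hence by \eqref{eq:bc}, the last integral is at least $\int_{\partial B} nc \, |g \mp g \circ \iota|^2 \, dA$. Further,
\begin{align*}
|g \mp g \circ \iota|^2
& = c \, \bigg| \big( e^{i\alpha/2} \mp e^{-i\alpha/2} \big) + \frac{e^{3i\alpha/2} \mp e^{-3i\alpha/2}}{2nc} \bigg|^2 \\
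& \geq 2c(1 \mp c) + \frac{2}{n} (c \mp \cos 2\alpha) ,
\end{align*}
where we expanded and dropped the square of the second term. Thus
\[
J \geq \int_{-\pi/2}^{\pi/2} \big( 2nc^{n+1}(1 \mp c) + 2c^n (c \mp \cos 2\alpha) \big) \, d\alpha - \frac{I_{n-1}}{n} .
\]
By \eqref{eq:wallis}, the upper sign gives the smaller value. For that sign the integrand is
\[
2nc^{n+1}(1-c) + 2c^n(1-c)(1+2c) \geq (n+3) c^{n+1} (1-c^2) ,
\]
because $2 \geq 1+c$ and $2(1+2c) \geq 3c(1+c)$. The right side has integral $I_{n+1}$, and so
\[
J \geq \Big( 1 - \frac{n+1}{n^2} \Big) I_{n+1} \geq \frac59 I_{n+1} .
\]
This exceeds \eqref{eq:target}, which is at most $I_{n+1}/2$.

\smallskip \emph{Step 3 --- The cases $n=1$ and $n=2$.} On the Heisenberg group, $\iota$ has length factor $1/r$. Therefore
\[
\int_{\Hn \setminus B} |\nabla \mathbf{v}|^2 = \int_B r^{-2n} |\nabla (\mathbf{v} \circ \iota)|^2 \geq \pm 2 \int_B \nabla z \cdot \nabla (\mathbf{v} \circ \iota) - 2n \int_B r^{2n} ,
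\]
where we used $|\nabla z|^2 = 2n$. It follows that
\[
J \geq 2 \int_B \nabla z \cdot \nabla (\pm \mathbf{v} \circ \iota - \mathbf{v}) - \frac{2n}{3n+1} I_{n-1} .
\]
By \eqref{eq:trace} the integral depends only on boundary values, and by \eqref{eq:bc} those values are $\pm \mathbf{v} \circ \iota - \mathbf{v} = (1 \mp e^{-i\alpha})z$. Hence
\begin{align*}
J & \geq 4 \int_{-\pi/2}^{\pi/2} c^n (c \mp \cos 2\alpha) \, d\alpha - \frac{2n}{3n+1} I_{n-1} \\
& \geq 4I_{n+1} - \frac{4n}{n+2} I_n - \frac{2n}{3n+1} I_{n-1} .
\end{align*}
Here $I_0=\pi$, $I_1=2$, $I_2=\pi/2$ and $I_3=4/3$. When $n=1$ the bound equals $3\pi/2-8/3 > 2$, while \eqref{eq:target} equals $\pi/2$. When $n=2$ the bound equals $88/21-\pi > 1$, while \eqref{eq:target} equals $8/9$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:upper} (upper bound) --- folding with a twist} \label{sec:fold}

\subsection*{Construction of the fold}
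Fix $0 < \kappa \leq 1/2$. We will let $\kappa \to 0$ at the end. Given $p \in \Sp$ and $0 < \delta \leq 1$, define $G : D \to D$ by
\[
G(\zeta) = (\zeta_0 , e^{-i\varphi} \zeta') , \qquad \varphi = (\delta/|w|)^\kappa \, \vartheta ,
\]
where $\vartheta$ is the angle in \eqref{eq:twist}, and $G(-p)=-p$. Write $\Gamma(\zeta) = (\overline{\zeta_0},\zeta')$, and define the fold map by
\[
F_{p,\delta} =
\begin{cases}
G & \text{on } D , \\
\Gamma \circ G \circ \iota & \text{on } B .
\end{cases}
\]
The two formulas agree on $\partial B$, by \eqref{eq:twist}, since $\vartheta$ changes sign when $\zeta_0$ is conjugated. Thus $F_{p,\delta}(\zeta)$ is continuous in $(p,\delta,\zeta)$ for $\delta>0$.

We have
\[
|\vartheta| \leq \tfrac12 \arcsin |\zeta_0|^2 \leq |\zeta_0| \qquad \text{and} \qquad |\zeta'| \leq \min \{ 1, 2|w|^{1/2} \} ,
\]
and so
\begin{equation} \label{eq:close}
|G(\zeta)-\zeta| \leq 2\delta^\kappa , \qquad \zeta \in D .
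\end{equation}
Let $F_{p,0}$ be the identity. Then continuity persists at $\delta=0$, except at the point $\zeta=p$.

\subsection*{Energy of the fold}
\begin{lemma} \label{le:energy}
Let $\beta = 1+2\kappa$. For all $p \in \Sp$ and $\delta \in [0,1]$,
\[
\int_\Sp |\nabla F_{p,\delta}|^{2n+2} \, d\sigma \leq 2 \int_\Sp \big( 2n + (\beta^2+2\beta) |\zeta_0|^2 \big)^{n+1} \, d\sigma .
\]
\end{lemma}

\begin{proof}
The identity map has $|\nabla \zeta|^2=2n$, and so we may suppose $\delta>0$. If $h$ is holomorphic, then the real and imaginary parts of $h(\zeta_0)$ have horizontal gradients of length $|h'(\zeta_0)| \, |\zeta'|$. Since $|\zeta'|^2 = 1-|\zeta_0|^2 \leq |1-\zeta_0^2|$, we find
\[
|\zeta'| \, |\nabla \vartheta| = \frac{|\zeta_0| \, |\zeta'|^2}{|1-\zeta_0^2|} \leq |\zeta_0| , \qquad
|\zeta'| \, \big| \nabla \log |w| \big| = \frac{2|\zeta'|^2}{|1-\zeta_0^2|} \leq 2 .
\]
Hence $|\zeta'| \, |\nabla \varphi| \leq \beta |\zeta_0|$ on $D$.

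For a horizontal unit vector $Y=(Y_0,Y')$,
\[
|dG(Y)|^2 = 1 + |\zeta'|^2 \, d\varphi(Y)^2 - 2 \, d\varphi(Y) \Re \langle Y' , i\zeta' \rangle .
\]
Horizontality says $\langle Y',\zeta' \rangle = -Y_0 \overline{\zeta_0}$, and so the functional $Y \mapsto \Re \langle Y',i\zeta' \rangle$ has norm $|\zeta_0| \, |\zeta'|$. Summing over an orthonormal basis gives
\[
|\nabla G|^2 \leq 2n + (\beta^2+2\beta)|\zeta_0|^2 .
\]
In particular $F_{p,\delta}$ has bounded horizontal gradient. It is locally Lipschitz away from $\pm p$, and single points are removable, so this is also its weak gradient. By invariance under $\iota$, the integral of $|\nabla F_{p,\delta}|^{2n+2}$ over $B$ equals the integral over $D$, and the lemma follows.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:upper}, continued --- achieving orthogonality} \label{sec:degree}

Fix a smooth positive $f$. Let $d\mu = f^{2n+2} \, d\sigma$, and let $u_1$ be a real eigenfunction for $\lambda_1(f)$. We regard $\C^{n+1}$ as a real Euclidean space.

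\subsection*{Center of mass}
For $a \in \B$, put
\[
W_1(a) = \int_\Sp \Phi_a \, d\mu , \qquad W_2(a) = \int_\Sp \Phi_a \, u_1 \, d\mu .
\]
The field $W_1$ extends continuously to $\Sp$ with value $-\Vol(f)a$, and so it has a zero by Brouwer's theorem, as in \cite{H70,AE17}. After transforming $f$ by an automorphism, we may suppose $W_1(0)=0$.

The number $Z = (\zeta_0-\varrho)/(1-\varrho\zeta_0)$ satisfies $dZ/d\varrho = -(1-Z^2)/(1-\varrho^2)$. Hence $\Re Z$ is strictly decreasing in $\varrho$, unless $\zeta_0 = \pm 1$. Therefore
\begin{equation} \label{eq:center}
W_1(a) \cdot a < 0 , \qquad a \in \B \setminus \{0\} .
\end{equation}

\subsection*{Orthogonality to the first two eigenfunctions}
The trial functions are the real components of $F_{p,\delta} \circ \Phi_a$. Define
\[
V(a,p,\delta) = (V_1,V_2) = \bigg( \int_\Sp F_{p,\delta} \circ \Phi_a \, d\mu , \ \int_\Sp (F_{p,\delta} \circ \Phi_a) \, u_1 \, d\mu \bigg) .
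\]
By dominated convergence, $V$ is continuous on $\B \times \Sp \times [0,1]$.

\begin{proposition} \label{pr:zero}
The vector field $V$ has a zero.
\end{proposition}

\begin{proof}
Suppose not. Then in particular $\nu = W_2(0) \neq 0$. Fix $r_0 \in (0,1)$ such that $|W_2(b)-\nu| \leq |\nu|/2$ whenever $|b| \leq r_0$.

\smallskip \emph{Step 1 --- The second center.} For $0<\delta<1$, let $b = \Phi_a^{-1}(\varrho p)$. When $a$ is fixed, $(p,\delta) \mapsto b$ is a diffeomorphism of $\Sp \times (0,1)$ onto $\B \setminus \{a\}$. The automorphism $\iota \circ \Phi_a$ sends $b$ to $0$, and so it equals $U\Phi_b$ for a unitary map $U$ that depends continuously on $(a,b)$. Put $O(a,b) = \Gamma U$, which is an orthogonal transformation.

If $b=0$ then $a=-\varrho p$ and $U\zeta = (-\zeta_0,\zeta')$. Thus $O(a,0)$ is the reflection $R_a$ in the real hyperplane perpendicular to $a$.

Suppose $|a| \to 1$ while $b$ remains in a compact subset of $\B$. Then $\delta \to 0$, and the set $\Phi_a^{-1}(D) = (U\Phi_b)^{-1}(\overline{B})$ has measure tending to zero. Outside that set, $F_{p,\delta} \circ \Phi_a$ differs from $O\Phi_b$ by at most $2\delta^\kappa$, by \eqref{eq:close}. Hence
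\begin{equation} \label{eq:end}
V - \big( O(a,b)W_1(b) , \, O(a,b)W_2(b) \big) \to 0 \qquad \text{uniformly.}
\end{equation}

\smallskip \emph{Step 2 --- Locating the zeros of $V_1$.} We claim that if $|a|$ is sufficiently close to $1$ and $V_1=0$, with $0<\delta<1$, then $|b|<r_0$. Otherwise there is a sequence of zeros with $|a| \to 1$ and $|b| \geq r_0$. By \eqref{eq:center} and \eqref{eq:end}, we must have $|b| \to 1$.

Pass to a subsequence along which $a,b,p,\delta$ and $U$ converge. Then $\Phi_a$ and $\iota \circ \Phi_a = U\Phi_b$ converge almost everywhere to constant unit vectors $X$ and $Y$. We show that $F_{p,\delta} \circ \Phi_a$ does so too, which contradicts $V_1=0$.

If $\lim \delta > 0$, this follows from continuity of the fold. Suppose $\delta \to 0$, so that the cap shrinks to $p_\infty = \lim p$, and apply \eqref{eq:close}. If $X \neq p_\infty$, then $\Phi_a(\zeta)$ eventually lies in $D$, and the limit is $X$. If $Y \neq p_\infty$, then $\Phi_a(\zeta)$ eventually lies in $B$, and the limit is $(\lim \Gamma)Y$. If $X=Y=p_\infty$, then both formulas for the fold give the limit $p_\infty$. The claim is proved.

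\smallskip \emph{Step 3 --- Computing the degree.} For $r_1 \in (r_0,1)$ close to $1$, let
\[
P = \{ |a| \leq r_1 \} \times \Sp \times [0,1] .
\]
Since $V$ does not vanish on $P$, the map $V/|V|$ from $\partial P$ to the $(4n+3)$-sphere has degree zero. We now evaluate this degree at the point $(0,-\nu/|\nu|)$.

The point has no preimage on the face $\delta=1$. There the trial map takes values in $\{\Re \zeta_0 < 0\}$ almost everywhere, so that $V_1 \neq 0$. It has no preimage on the face $\delta=0$ either. There $V=(W_1(a),W_2(a))$, and $V_1=0$ forces $a=0$ and $V_2=\nu$. By Step 2, all preimages lie in the interior of
\[
\mathcal{N} = \{ (a,b) : |a|=r_1 , \ |b| \leq r_0 \} .
\]

On $\mathcal{N}$, deform $V$ linearly to $(OW_1,OW_2)$. Next deform $O(a,b)$ through $O(a,tb)$ to $R_a$. Finally deform $W_1(b)$ linearly to $-b$, and $W_2(b)$ linearly to $\nu$. By \eqref{eq:center}, \eqref{eq:end} and the choice of $r_0$, the second component never vanishes during these homotopies, and the first component never vanishes on $\partial\mathcal{N}$. Thus the degree may be computed from the map
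\[
(a,b) \mapsto (-R_a b , R_a \nu) .
\]
After normalization, this map takes the value $(0,-\nu/|\nu|)$ exactly when $b=0$ and $a = \pm r_1 \nu/|\nu|$, and both points are regular. The map is even in $a$, and the antipodal map preserves the orientation of the odd-dimensional sphere $\{|a|=r_1\}$. So the two points have the same sign and the degree is $\pm 2$, a contradiction.
\end{proof}

\subsection*{Rayleigh quotient estimate}
Let $F = F_{p,\delta} \circ \Phi_a$ be the trial map at a zero of $V$. Its real components are orthogonal to $1$ and $u_1$ in $L^2(\mu)$, and their squares sum to $1$. By the variational principle and H\"{o}lder's inequality,
\[
\lambda_2(f) \Vol(f) \leq \int_\Sp f^{2n} |\nabla F|^2 \, d\sigma \leq \Vol(f)^{\frac{n}{n+1}} \bigg( \int_\Sp |\nabla F|^{2n+2} \, d\sigma \bigg)^{\! \frac{1}{n+1}} .
\]
The last integral is unchanged on removing $\Phi_a$. Applying Lemma~\ref{le:energy} and letting $\kappa \to 0$, we obtain
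\[
\Lambda_2 \leq 2(2n)^{n+1} \int_\Sp \Big( 1 + \frac{3|\zeta_0|^2}{2n} \Big)^{n+1} \, d\sigma .
\]
The inequality $\big( 1+3/(2n) \big)^{n+1} \leq 25/4$ holds by inspection for $n \leq 4$, and for $n \geq 5$ because $e^{9/5} < 25/4$. By convexity, the integrand is therefore at most $1+\frac{21}{4}|\zeta_0|^2$. Since $|\zeta_0|^2$ has mean value $1/(n+1)$, Theorem~\ref{th:upper} follows.

\section{\bf Proof of Theorem~\ref{th:lower} (lower bound) --- joining two spheres} \label{sec:lower}

Fix $p$ and let $\delta \to 0$. Write
\[
\tau = |B| \asymp \delta^{n+1} , \qquad L = \log(1/\delta) .
\]
Integrals are with respect to $d\sigma$. The constants $C$, and the rates in all $o(\cdot)$ terms, depend only on $n$.

\subsection*{Energy outside a small cap}
Consider a real Lipschitz function $u$ on $\Sp$ with
\begin{equation} \label{eq:sector}
u \circ \iota = \pm u \qquad \text{and} \qquad \int_\Sp u = 0 .
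\end{equation}
Decompose it as $u = \ell+v$, where
\[
\ell = x \Re \zeta_0 + y \Im \zeta_0 + \Re \langle \zeta',\xi \rangle
\]
and $v$ is orthogonal in $L^2(\Sp)$ to the constant and linear functions. Put
\[
|\ell|^2 = x^2+y^2+|\xi|^2 , \qquad K = \int_D |\nabla v|^2 , \qquad N = K + \tau |\ell|^2 .
\]

\begin{lemma} \label{le:cap}
With $\gamma$ and $\eta$ as in Proposition~\ref{pr:neck},
\[
\int_D \big( |\nabla u|^2 - 2n u^2 \big) \geq \tau \big( 2nx^2 + (\gamma-1)|\xi|^2 \big) + \eta K - o(N) .
\]
\end{lemma}

\begin{proof}
\emph{Step 1 --- Controlling $v$ inside the cap.} From \eqref{eq:m},
\[
\int_D m^{2n} \leq C\delta^{2n} \Big( 1 + \int_\delta^1 r^{-n} \, dr \Big) \leq C\tau L .
\]
The symmetry of $u$ gives
\[
\int_B |\nabla u|^2 = \int_D m^{2n} |\nabla u|^2 \leq 2K + C\tau L |\ell|^2 .
\]
Hence by \eqref{eq:gap} and the Sobolev imbedding,
\begin{equation} \label{eq:sobolev}
\int_\Sp |\nabla v|^2 + \|v\|_{L^{2+2/n}}^2 \leq CLN .
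\end{equation}
H\"{o}lder's inequality now implies
\begin{equation} \label{eq:small}
\int_{\{|w| < \sqrt{\delta}\}} v^2 \leq C \sqrt{\delta} \, LN = o(N) .
\end{equation}

\smallskip \emph{Step 2 --- Expanding the form.} The function $\ell$ is an eigenfunction on the whole sphere, with eigenvalue $2n$. Thus the terms that contain it may be moved from $D$ to $B$, with a change of sign. We have $\ell(p)=x$ and $|\nabla \ell(p)|=|\xi|$, and $\int_B \ell v = o(N)$ by \eqref{eq:small}. Therefore
\begin{equation} \label{eq:expand}
\int_D \big( |\nabla u|^2 - 2n u^2 \big) = \tau \big( 2nx^2-|\xi|^2 \big) - 2 \int_B \nabla \ell \cdot \nabla v + K - 2n \int_D v^2 + o(N) .
\end{equation}

\smallskip \emph{Step 3 --- Separating the neck.} Let $\psi$ equal $0$ for $|w| \leq 2\delta$, equal $\pi/2$ for $|w| \geq \sqrt{\delta}$, and be linear in $\log|w|$ in between. Since $|\nabla \log|w|| \leq C|w|^{-1/2}$ there, we have $\int |\nabla \psi|^{2n+2} \leq CL^{-2n-1}$. By H\"{o}lder's inequality and \eqref{eq:sobolev},
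\[
\int_\Sp |\nabla \psi|^2 v^2 \leq C L^{-\frac{2n+1}{n+1}} LN = o(N) .
\]
Put $v_1 = v\cos\psi$ and $v_2 = v\sin\psi$, and let $K_j = \int_D |\nabla v_j|^2$. Then
\[
K = K_1 + K_2 - \int_\Sp |\nabla \psi|^2 v^2 = K_1+K_2-o(N) .
\]
The function $v_2$ vanishes on $B$, and $\|v-v_2\|_{L^2}^2 = o(N)$ by \eqref{eq:small}. Its distance in $L^2(\Sp)$ from the span of the constant and linear functions is at least $\|v\|_{L^2}-\|v-v_2\|_{L^2}$. So \eqref{eq:gap} gives $K_2 \geq 3n \|v\|_{L^2}^2 - o(N)$, and hence
\begin{equation} \label{eq:far}
K_2 - 2n \int_D v^2 \geq \tfrac13 K_2 - o(N) .
\end{equation}

\smallskip \emph{Step 4 --- Applying the neck inequality.} Near $p$ we may write $\ell = x+\ell_0+\rho$, where
\[
\ell_0 = 2\Re \langle z,\xi \rangle , \qquad |\rho| \leq C|w| \, |\ell| , \qquad |\nabla \rho| \leq C|w|^{1/2} |\ell| .
\]
Let $\chi$ be a fixed smooth function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
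\[
\widetilde{v} = v_1 + \chi(|w|/\delta) \, \rho .
\]
The added term has energy at most $C\delta\tau|\ell|^2$. Since $x+\ell_0+\widetilde{v} = u$ on $\partial B$, Proposition~\ref{pr:neck} applies to $\ell_0$ and $\widetilde{v}$.

On the support of $\widetilde{v}$, the weight in \eqref{eq:flat} is $1+O(\sqrt{\delta})$. In view of \eqref{eq:sobolev}, removing that weight and replacing $(\ell_0,\widetilde{v})$ with $(\ell,v_1)$ changes each term of \eqref{eq:neck} by $o(N)$. We conclude
\begin{equation} \label{eq:near}
K_1 - 2 \int_B \nabla \ell \cdot \nabla v \geq \eta K_1 + \gamma \tau |\xi|^2 - o(N) .
\end{equation}
Substituting \eqref{eq:far} and \eqref{eq:near} into \eqref{eq:expand} proves the lemma.
\end{proof}

\subsection*{Sharing the gain among the eigenfunctions}
The quadratic form $2nx^2+(\gamma-1)|\xi|^2$ in Lemma~\ref{le:cap} has trace $2n\gamma$, but it is not positive definite. A small conformal deformation will correct this. Given a function $h$ with mean value zero, define
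\[
Q_h(\ell) = 2n \int_\Sp h \, \big( |\nabla \ell|^2 - (2n+2)\ell^2 \big) .
\]

\begin{lemma} \label{le:share}
Some linear combination $h$ of $h_1 = |\zeta_0|^2 - \frac{1}{n+1}$ and $h_2 = \Re (\zeta_0^2)$ satisfies
\[
2nx^2 + (\gamma-1)|\xi|^2 + Q_h(\ell) = \frac{n\gamma}{n+1} |\ell|^2 \qquad \text{for all } \ell .
\]
\end{lemma}

\begin{proof}
Such an $h$ has mean value zero, and it is invariant under complex conjugation and under unitary maps in $\zeta'$. Hence $Q_h = q_1x^2+q_2y^2+q_3|\xi|^2$. The trace of $Q_h$ vanishes, because the sums of $|\nabla \ell|^2$ and of $\ell^2$ over the coordinate functions are constant. Since $|\nabla \Re \zeta_0|^2 = |\nabla \Im \zeta_0|^2 = 1-|\zeta_0|^2$, we compute
\[
q_1+q_2 = -4n(n+2) \int_\Sp h h_1 , \qquad q_1-q_2 = -4n(n+1) \int_\Sp h h_2 .
\]
The functions $h_1$ and $h_2$ are orthogonal, and so $q_1$ and $q_2$ can be prescribed arbitrarily. Choose them to make the coefficients of $x^2$ and $y^2$ agree on the two sides of the desired identity. The coefficients of $|\xi|^2$ then agree as well, since both sides have trace $2n\gamma$.
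\end{proof}

\subsection*{The contact form}
With this function $h$, define
\[
f =
\begin{cases}
1+\tau h & \text{on } D , \\
m \cdot (1+\tau \, h \circ \iota) & \text{on } B .
\end{cases}
\]
It is positive for small $\delta$, and it is continuous because $m=1$ and $h \circ \iota = h$ on $\partial B$. The contact form $f^2\theta_0$ is invariant under $\iota$. Hence
\begin{equation} \label{eq:volume}
\Vol(f) = 2 \int_D (1+\tau h)^{2n+2} = 2 \big( |\Sp| - \tau + o(\tau) \big) .
\end{equation}

Fix $\gamma'$ with $1/(n+1) < \gamma' < \gamma$, and let
\[
\lambda = 2n \Big( 1 + \frac{\gamma' \tau}{|\Sp|} \Big) .
\]
Suppose $u$ satisfies \eqref{eq:sector}. Expanding the weights to first order in $\tau$, and using $\int_\Sp \ell^2 = |\Sp| \, |\ell|^2/(2n+2)$, we find
\[
\tfrac12 \big( E_f(u) - \lambda M_f(u) \big)
= \int_D \big( |\nabla u|^2 - 2nu^2 \big) + \tau Q_h(\ell) - \frac{n\gamma'}{n+1} \tau |\ell|^2 + o(N) .
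\]
The first-order terms that contain $v$ went into the error, because by \eqref{eq:sobolev} they are bounded by $C\tau \big( |\ell|\sqrt{LN}+LN \big) = o(N)$. Lemmas \ref{le:cap} and \ref{le:share} now show that
\[
\tfrac12 \big( E_f(u) - \lambda M_f(u) \big) \geq \frac{n(\gamma-\gamma')}{n+1} \tau |\ell|^2 + \eta K - o(N) ,
\]
which is nonnegative once $\delta$ is small.

Every Lipschitz function is the sum of an even and an odd part with respect to $\iota$, and these parts are orthogonal for both $E_f$ and $M_f$. Thus $E_f \geq \lambda M_f$ on the subspace where both parts have integral zero. That subspace has codimension at most $2$, and so $\lambda_2(f) \geq \lambda$. Combining with \eqref{eq:volume} gives
\[
\lambda_2(f)^{n+1} \Vol(f) \geq 2\Lambda_1 \bigg( 1 + \big( (n+1)\gamma'-1 \big) \frac{\tau}{|\Sp|} + o(\tau) \bigg) > 2\Lambda_1
\]
for small $\delta$. Hence $\Lambda_2 > 2\Lambda_1$. For $k \geq 3$, Proposition~\ref{pr:glue} below yields
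\[
\Lambda_k \geq \Lambda_2+(k-2)\Lambda_1 > k\Lambda_1 ,
\]
and Theorem~\ref{th:lower} is proved.

\appendix

\section{Superadditivity of the suprema}

Colbois and El Soufi \cite{CE03} proved the conformal version of the next inequality with $j=1$, by attaching a sphere. We include a proof for the CR sphere.

\begin{proposition} \label{pr:glue}
$\Lambda_{j+k} \geq \Lambda_j+\Lambda_k$ for all $j,k \geq 1$.
\end{proposition}

\begin{proof}
Take smooth positive $f_1$ and $f_2$, scaled so that $\lambda_j(f_1)=\lambda_k(f_2)=1$, and let
\[
f = \max \{ f_1 , \ m \cdot f_2 \circ \iota \} .
\]
Then $\Vol(f) \geq \int_D (f_1^{2n+2}+f_2^{2n+2})$, which tends to $\Vol(f_1)+\Vol(f_2)$ as $\delta \to 0$. It remains to show that $\liminf \lambda_{j+k}(f) \geq 1$.

Suppose instead that $\lambda_{j+k}(f) \leq \lambda < 1$ along a sequence $\delta \to 0$. In the span of the first $j+k+1$ eigenfunctions of $f$, choose $u$ with $M_f(u)=1$ such that $u$ is $M_{f_1}$-orthogonal to the first $j$ eigenfunctions of $f_1$, and $u \circ \iota$ is $M_{f_2}$-orthogonal to the first $k$ eigenfunctions of $f_2$. Each of these counts includes the constant eigenfunction.

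The energies $E_{f_1}(u)$ and $E_{f_2}(u \circ \iota)$ are at most $E_f(u) \leq \lambda$. Along a subsequence, $u$ and $u \circ \iota$ therefore converge in $L^2$ to functions $U_1$ and $U_2$, and their gradients converge weakly. Since $M_f(u) \leq M_{f_1}(u)+M_{f_2}(u \circ \iota)$, the orthogonality conditions and weak lower semicontinuity give
\begin{align*}
1 & \leq M_{f_1}(U_1)+M_{f_2}(U_2) \leq E_{f_1}(U_1)+E_{f_2}(U_2) \\
& \leq \liminf \int_D \big( f_1^{2n} |\nabla u|^2 + f_2^{2n} |\nabla (u \circ \iota)|^2 \big) \leq \liminf E_f(u) \leq \lambda ,
\end{align*}
which is a contradiction.
\end{proof}

\end{document}
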